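\documentclass[runningheads, orivec]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\tuple}{\vec}
\newcommand{\M}{\mathfrak M}
\newcommand{\B}{\mathfrak B}
\newcommand{\FO}{\mathbf{FO}}
\newcommand{\GFP}{\mathbf{GFP}^+}
\newcommand{\D}{\mathbf D}
\newcommand{\DD}{\mathcal D}
\newcommand{\NE}{\mathbf{NE}}
\newcommand{\Fld}{\mathtt{Fld}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Clash}{\mathrm{Clash}}
\newcommand{\const}{{=}(\cdot)}
\newcommand{\fin}{\mathrm{fin}}

\spnewtheorem{thm}{Theorem}{\bfseries}{\itshape}
\counterwithin{thm}{section}
\spnewtheorem{propo}[thm]{Proposition}{\bfseries}{\itshape}
\spnewtheorem{coro}[thm]{Corollary}{\bfseries}{\itshape}
\spnewtheorem{lem}[thm]{Lemma}{\bfseries}{\itshape}
\spnewtheorem{defin}[thm]{Definition}{\bfseries}{\itshape}

\begin{document}
\title{Tractable Disjunctive Embedded Dependencies in Team Semantics}
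\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Tractable DEDs in Team Semantics}
\institute{}
\maketitle

\begin{abstract}
In Team Semantics, some dependency atoms generate logics whose model checking problem is in PTIME, while others generate logics that express NP-complete problems. Galliani asked for a characterization of the former.

We give one for all families of domain-independent Disjunctive Embedded Dependencies (DEDs). Assuming $\mathrm{FPT}\neq\mathrm{W[1]}$, such a family is tractable exactly when each of its members is definable, on finite models, from inclusion, constancy, nonemptiness and global disjunction. Unconditionally, these are exactly the families whose logic is contained in Inclusion Logic on finite models. An analogous characterization holds over arbitrary models.

The result has two sharp limits. It is not a dichotomy between PTIME and NP-completeness, since an intractable DED can have quasi-polynomial model checking. And once inequalities are allowed, there is a dependency that is tractable if and only if integers can be factored in polynomial time.
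\keywords{Team Semantics \and Inclusion Logic \and Descriptive Complexity}
\end{abstract}

\section{Introduction}
Team Semantics \cite{hodges97} evaluates formulas on sets of assignments. A set of assignments describes a relation, so every property of relations can be added to First Order Logic ($\FO$) as a new atom. The resulting logics differ widely. Functional dependence atoms give all of Existential Second Order Logic, and hence NP \cite{vaananen07}. Inclusion atoms give a fixed point logic, whose model checking problem is in PTIME \cite{gallhella13}. Constancy and nonemptiness atoms give nothing beyond $\FO$ \cite{galliani15}.

A series of papers has studied which dependencies are of this last kind. In \cite{galliani25}, Galliani settled the matter for the domain-independent \emph{Disjunctive Embedded Dependencies} (DEDs), a class that covers most constraints used in Database Theory. That paper ends by asking which dependencies have model checking in PTIME, and points out the possible relevance of this question to descriptive complexity. A related question, from \cite{galliani22}, is which dependencies can be added to Inclusion Logic without making it stronger.

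The present work answers both questions for arbitrary families of domain-independent DEDs. The dividing line is a closure property that we call \emph{tameness}: after fixing a bounded number of its elements, any relation satisfying the dependency can be united with copies of itself without violating it. If the finite relations of every dependency in a family have this property, the logic of the family is contained in Inclusion Logic on finite models. Otherwise it is not even contained in finite variable logic with counting, and it is intractable unless $\mathrm{FPT}=\mathrm{W[1]}$ (Theorem~\ref{thm:main}). Under this assumption, therefore, Inclusion Logic is the strongest tractable logic that these dependencies can generate. Over arbitrary models, tameness characterizes the DEDs that are safe for Inclusion Logic (Theorem~\ref{thm:all}).

The main difficulty lies in the lower bound. A failure of tameness gives a single union of relations that violates the dependency, whereas a reduction needs many independent violations. Placing several of them side by side may create new witnesses that repair them all. We control these witnesses by spreading a relation over a graph and measuring how short the connections are that the dependency requires.

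We also determine how far such a result can go. There is a DED whose logic is intractable, unless $\mathrm{FPT}=\mathrm{W[1]}$, but can be evaluated in time $n^{O(\log n)}$. Tameness is undecidable. Finally, for DEDs with inequalities, which \cite{galliani25} proposes as the next class to study, every unambiguous NP search problem is equivalent to the model checking problem of some dependency. A classification of the tractable dependencies in that class would have to determine the complexity of factoring.

\section{Preliminaries}
\subsection*{Notation}
The \emph{field} $\Fld(S)$ of a relation $S$ is the set of elements occurring in its tuples; we call these the elements of $S$. A \emph{homomorphism} $S\to S'$ is a map $\Fld(S)\to\Fld(S')$ that takes tuples of $S$ to tuples of $S'$. If $S'\subseteq S$ and some homomorphism $S\to S'$ fixes $\Fld(S')$ pointwise, $S'$ is a \emph{retract} of $S$. The \emph{identity type} of a tuple is the conjunction of the equalities and inequalities that hold between its entries. All \emph{graphs} are finite and undirected, and have a loop at every vertex.

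We write $L_1\leq L_2$ if every sentence of $L_1$ is equivalent to a sentence of $L_2$, and $L_1\leq_\fin L_2$ if this holds over finite models. $\GFP$ is the fragment of Greatest Fixed Point Logic in which fixed point operators occur only positively; it can express simultaneous greatest fixed points. $L^n_{\infty\omega}$ is infinitary logic with $n$ variables, $C^n_{\infty\omega}$ is its extension by counting quantifiers, and $C^\omega_{\infty\omega}=\bigcup_n C^n_{\infty\omega}$. On finite models, $\GFP$ is equivalent to Least Fixed Point Logic and its sentences can be evaluated in PTIME. For every $\GFP$ sentence there is an $n$ such that models agreeing on $L^n_{\infty\omega}$ agree on that sentence. See \cite{libkin04} for background.

\subsection*{Team Semantics}
A \emph{team} $X$ over a model $\M$ is a set of assignments with a common domain, and $X(\tuple v)=\{s(\tuple v):s\in X\}$. Formulas are in negation normal form and we use the lax semantics.

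\begin{defin}[Team Semantics]
A team $X$ satisfies
\begin{itemize}
\item a literal, if all its assignments do;
\item $\phi\wedge\psi$, if it satisfies both conjuncts;
\item $\phi\vee\psi$, if it is the union of a team satisfying $\phi$ and a team satisfying $\psi$;
\item $\exists v\phi$, if $\{s[a/v]:s\in X,\ a\in H(s)\}$ satisfies $\phi$ for some choice of nonempty sets $H(s)\subseteq M$;
\item $\forall v\phi$, if $\{s[a/v]:s\in X,\ a\in M\}$ satisfies $\phi$.
\end{itemize}
A sentence is true if the team consisting of the empty assignment satisfies it.
\end{defin}

A team satisfies a first order formula exactly when all its assignments do. For first order $\theta$, the formula $\theta\hookrightarrow\phi$ abbreviates $\lnot\theta\vee(\theta\wedge\phi)$. It holds in $X$ exactly when $\phi$ holds in the subteam of all assignments satisfying $\theta$. The \emph{global disjunction} $\phi\sqcup\psi$ holds in $X$ if $X$ satisfies $\phi$ or $X$ satisfies $\psi$.

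A $k$-ary \emph{dependency} $\D$ is an isomorphism-closed class of models $(M,R)$ with $R\subseteq M^k$, and the atom $\D\tuple v$ holds in $X$ if $(M,X(\tuple v))\in\D$ \cite{kuusisto15}. $\FO(\DD)$ is the extension of $\FO$ by the atoms of a family $\DD$. We consider only \emph{domain-independent} dependencies, for which membership does not depend on $M$. We therefore write $R\in\D$ and call $R$ a \emph{member} of $\D$. A dependency is \emph{definable} in a logic if its atom is equivalent to a formula of that logic over the empty signature.

The inclusion atom $\tuple v\subseteq\tuple w$ says that $X(\tuple v)\subseteq X(\tuple w)$. The constancy atom ${=}(\tuple v)$ says that $|X(\tuple v)|\leq 1$, and $\NE(\tuple v)$ says that $X(\tuple v)\neq\emptyset$. \emph{Inclusion Logic} is $\FO(\subseteq)$.

\begin{thm}[\cite{gallhella13}]\label{thm:GH}
$\FO(\subseteq)\leq\GFP$ and $\GFP\leq\FO(\subseteq)$.
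\end{thm}

We need the following normal form. Its proof is the familiar argument by maximal teams, as in \cite{gallhella13,galliani15}.

\begin{lem}\label{lem:nf}
Let $\D_1\tuple v_1,\ldots,\D_m\tuple v_m$ be the occurrences of dependency atoms in a sentence $\phi$ of $\FO(\DD)$. There are a first order sentence $\alpha$ and first order formulas $\beta_1(\tuple x_1),\ldots,\beta_m(\tuple x_m)$, in which new symbols $R_1,\ldots,R_m$ occur only positively, with the following property. $\M\models\phi$ if and only if there are relations $R_1\in\D_1,\ldots,R_m\in\D_m$ over $M$ that satisfy $\alpha$ and
\begin{equation}\label{eq:adm}
\textstyle\bigwedge_j\forall\tuple x_j(R_j\tuple x_j\to\beta_j(\tuple x_j)).
\end{equation}
\end{lem}
\begin{proof}
For a subformula $\psi$, let $\psi^*$ result from replacing each $\D_j\tuple v_j$ by $R_j\tuple v_j$. If the $j$-th atom occurs in $\psi$, define $\beta_j^\psi$ as follows, with $\tuple x_j$ new.
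\begin{itemize}
\item If $\psi$ is that atom, $\beta_j^\psi$ is $\tuple x_j=\tuple v_j$.
\item If $\psi$ is a conjunction or disjunction and $\chi$ is its component containing the atom, $\beta_j^\psi$ is $\chi^*\wedge\beta_j^\chi$.
\item If $\psi$ is $\exists v\chi$ or $\forall v\chi$, then $\beta_j^\psi$ is $\exists v(\chi^*\wedge\beta_j^\chi)$.
\end{itemize}
Fix relations $R_1,\ldots,R_m$ and read the $j$-th atom as requiring $X(\tuple v_j)=R_j$. Then $X$ satisfies $\psi$ if and only if every $s\in X$ satisfies $\psi^*$ and, for each atom $j$ of $\psi$, every tuple of $R_j$ satisfies $\beta_j^\psi$ under some $s\in X$. This follows by induction on $\psi$. The direction from left to right is immediate. For the other direction, at a disjunction give each disjunct $\chi$ all the assignments satisfying $\chi^*$, and at $\exists v\chi$ take all the extensions satisfying $\chi^*$. Now put $\alpha=\phi^*$ and $\beta_j=\beta_j^\phi$. \qed
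\end{proof}

We call $(R_1,\ldots,R_m)$ \emph{admissible} if it satisfies (\ref{eq:adm}). By positivity, there is a greatest admissible tuple below any given bounds, and it is a simultaneous greatest fixed point.

\subsection*{Tractable Dependencies}
\begin{defin}[Tractability]
A family $\DD$ is \emph{tractable} if, for every sentence of $\FO(\DD)$, the class of its finite models is in PTIME.
\end{defin}

Earlier work on data complexity has mostly fixed the standard atoms and classified individual formulas or fragments \cite{kontinen13,durand22,hannula19,frohlich26}. For general atoms, the closest result is due to Galliani and Hella \cite{gallhella13}: a first order dependency that is closed under unions of arbitrary relations is definable in $\FO(\subseteq)$, and so is tractable. One level below, \cite{galliani25} shows that a domain-independent DED $\D$ satisfies $\FO(\D)\leq\FO$ exactly when it is definable in $\FO(\const,\NE,\sqcup)$.

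Our lower bounds use the following kind of constraint problem. An \emph{instance} $\Pi$ has finitely many \emph{variables} and \emph{constraints}, at least one of each. Each variable has its own nonempty finite set of \emph{literals}. Each constraint has its own finite set of \emph{options}, and each option contains some literals. A \emph{solution} selects one literal of each variable so that every constraint has an option containing only selected literals. The instance is \emph{Boolean} if every variable has two literals; we then write $\bar\ell$ for the partner of $\ell$. Observe that
\begin{itemize}
\item[($\ast$)] if $\Pi$ has no solution and we pick an option for every constraint, then two different literals of some variable occur in the picked options.
\end{itemize}
Solvability of Boolean instances is NP-hard, since it includes 3SAT. Solvability of general instances, parameterized by the number of variables, is W[1]-hard, since it includes Multicoloured Clique \cite{fellows09}.

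We view an instance as a structure whose elements are its literals and options. This structure has the containment relation, a unary predicate for the literals of each variable, and a unary predicate for the options of each constraint. The parity instances of Cai, F\"urer and Immerman give the following.

\begin{thm}[\cite{cfi92}; see also \cite{atserias09}]\label{thm:CFI}
For every $n$ there are Boolean instances $\Pi$ and $\Pi'$, with the same variables and constraints, that agree on $C^n_{\infty\omega}$ although $\Pi$ has a solution and $\Pi'$ has none.
\end{thm}

\subsection*{Disjunctive Embedded Dependencies}
\begin{defin}[DEDs \cite{deutsch02}]
A \emph{DED} is a finite conjunction of sentences
\[
\forall\tuple x\Big(\phi(\tuple x)\to\bigvee_i\exists\tuple y_i\,\psi_i(\tuple x,\tuple y_i)\Big),
\]
called \emph{rules}, where $\phi$ and the $\psi_i$ are conjunctions of $R$-atoms and equalities. If inequalities are allowed as well, we speak of a DED$^{\neq}$.
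\end{defin}
The definition in \cite{galliani25} has a single rule. We allow several, and we allow the empty disjunction.

Let $\D$ be a $k$-ary domain-independent DED. A nonempty relation may be evaluated over its own field, where every element occurs in some position of some tuple. We can add this information for each variable and split into cases. So, for nonempty relations, we may assume that each $\phi$ is a nonempty conjunction of $R$-atoms containing all of $\tuple x$, and that each variable of $\tuple y_i$ occurs in an $R$-atom of $\psi_i$. Let $q\geq1$ bound the lengths of all the $\tuple x$ and $\tuple y_i$. The letters $k$ and $q$ keep this meaning whenever a DED is under discussion.

A \emph{trigger} of a relation $S$ is a rule together with values for $\tuple x$ that satisfy $\phi$ in $S$. Its \emph{body} $T\subseteq S$ is the set of tuples named by the atoms of $\phi$. The body has at most $q$ elements, and the trigger is also a trigger of every relation containing $T$. The trigger is \emph{met} in such a relation if the conclusion of the rule holds there. Thus a nonempty relation is in $\D$ exactly when all its triggers are met in it. Since conclusions are existential and positive, we have:
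\begin{description}
\item[(H1)] A homomorphism $S\to S'$ takes triggers to triggers, and it takes triggers met in $S$ to triggers met in $S'$.
\item[(H2)] If a trigger with body $T$ is met in $S$, then it is met in $T\cup W$ for some $W\subseteq S$ with at most $q$ elements outside $\Fld(T)$.
\end{description}
As in \cite{galliani25}, it follows that the nonempty members of $\D$ are closed under retracts and under directed unions.

\section{Tractable DEDs}
Throughout this section, $\D$ is a domain-independent DED.

\subsection*{Tame Dependencies}
\begin{defin}[Tameness]
Let $C\subseteq\Fld(R)$. A \emph{$C$-copy} of $R$ is the image of $R$ under an injection that fixes $C$ pointwise. $R$ is \emph{free over $C$} if every union of finitely many, and at least one, $C$-copies of $R$ is in $\D$.

$\D$ is \emph{tame} if there is an $s\in\mathbb N$ such that every nonempty member of $\D$ is free over some set of at most $s$ elements. It is \emph{finitely tame} if this holds for its finite members.
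\end{defin}

Inclusion and nonemptiness are tame with $s=0$, and constancy is tame with $s=k$. Functional dependence and independence are not finitely tame.

\begin{defin}[I-sentences]
An \emph{I-sentence} is a sentence
\[
\exists\tuple z\,\forall\tuple x\Big(R\tuple x\to\exists\tuple y_1\ldots\tuple y_m\big(\textstyle\bigwedge_l R\tuple y_l\wedge\eta(\tuple z,\tuple x,\tuple y_1,\ldots,\tuple y_m)\big)\Big),
\]
where $\eta$ is a quantifier-free formula over the empty signature.
\end{defin}

Without the parameters $\tuple z$, these are special cases of the myopic sentences of \cite{gallhella13}. The next proof is in the spirit of the characterization of rules with one premise by closure under unions in \cite{tencate10}.

\begin{propo}\label{prop:tameI}
If $\D$ is tame, then on nonempty relations it is equivalent to a finite disjunction of I-sentences. If $\D$ is finitely tame, the same holds on finite nonempty relations.
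\end{propo}
\begin{proof}
Let $R\in\D$ be nonempty and free over $C$, where $|C|\leq s$, and let $\tuple c$ list $C$. For $\tuple u\in R$, let $\gamma_{\tuple u}(\tuple z,\tuple x)$ be the conjunction of the following formulas:
\begin{itemize}
\item the identity type of $\tuple c\tuple u$;
\item for each $W\subseteq R$ with at most $q$ elements outside $\tuple c\tuple u$, the conjunctive query obtained from the tuples of $W$ by replacing $\tuple c\tuple u$ with $\tuple z\tuple x$ and quantifying the other elements existentially.
\end{itemize}
Put $\mu_R:=\exists\tuple z\forall\tuple x(R\tuple x\to\bigvee_{\tuple u\in R}\gamma_{\tuple u}(\tuple z,\tuple x))$. As $k$, $q$ and $s$ are fixed, there are only finitely many $\gamma_{\tuple u}$ and $\mu_R$ up to equivalence. Each $\mu_R$ is equivalent to an I-sentence: use a separate tuple $\tuple y_l$ for each atom, and record the required equalities in $\eta$. A tuple $\tuple y_l$ that a disjunct does not need can be taken equal to $\tuple x$. Clearly $R$ satisfies $\mu_R$. It therefore suffices to show that every nonempty $S$ satisfying $\mu_R$ is in $\D$.

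Let $\tuple c'$ witness $\mu_R$ for $S$, and consider a trigger of $S$ with body $T=\{\tuple t_1,\ldots,\tuple t_p\}$. For each $j$ choose $\tuple u_j\in R$ such that $\gamma_{\tuple u_j}(\tuple c',\tuple t_j)$ holds in $S$. Let $\pi_j$ be an injection on $\Fld(R)$ that sends $\tuple c\tuple u_j$ to $\tuple c'\tuple t_j$ and all other elements to new ones, using disjoint sets of new elements for different $j$. The relation $\bigcup_j\pi_j(R)$ contains $T$ and is isomorphic to a union of $C$-copies of $R$, so it is in $\D$.

By (H2), the trigger is met in $T\cup W_1\cup\dots\cup W_p$ for some $W_j\subseteq\pi_j(R)$, each containing at most $q$ new elements. The query for $\pi_j^{-1}(W_j)$ is a conjunct of $\gamma_{\tuple u_j}$. Hence there is a homomorphism $W_j\to S$ that moves only new elements. These homomorphisms combine with the identity on $\Fld(T)$ into a homomorphism $T\cup\bigcup_jW_j\to S$. By (H1), the trigger is met in $S$. \qed
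\end{proof}

\begin{propo}\label{prop:upper}
A dependency that is equivalent on nonempty relations to a finite disjunction of I-sentences is definable in $\FO(\subseteq,\const,\NE,\sqcup)$, and the same implication holds over finite models. Moreover, $\FO(\subseteq,\const,\NE,\sqcup)\leq\FO(\subseteq)$.
\end{propo}
\begin{proof}
The formula
\[
\NE(\tuple v)\wedge\exists\tuple z\Big({=}(\tuple z)\wedge\exists\tuple y_1\ldots\tuple y_m\big(\textstyle\bigwedge_l\tuple y_l\subseteq\tuple v\wedge\eta(\tuple z,\tuple v,\tuple y_1,\ldots,\tuple y_m)\big)\Big)
\]
says that $X(\tuple v)$ is nonempty and satisfies the corresponding I-sentence. Join these formulas by $\sqcup$, and add the disjunct $v_1\neq v_1$ if the empty relation is a member.

For the last claim, note that all connectives and quantifiers distribute over $\sqcup$. So it suffices to translate a sentence of $\FO(\subseteq,\const,\NE)$ into $\GFP$ and apply Theorem~\ref{thm:GH}. Use Lemma~\ref{lem:nf}, and quantify existentially over the value of each constancy atom. Each inclusion or constancy atom then imposes a condition $\forall\tuple x(R_j\tuple x\to\gamma_j(\tuple x))$ with $\gamma_j$ positive in $R_j$. The greatest admissible tuple satisfying these conditions is a simultaneous greatest fixed point. The remaining conditions, namely $\alpha$ and nonemptiness, are monotone. So they hold for some such tuple exactly when they hold for the greatest one, and this is a $\GFP$ statement. \qed
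\end{proof}

\subsection*{Some Properties of Dependencies That Are Not Tame}
We now show that every failure of tameness produces independent conflicts. The definition below extends the configuration used in \cite{galliani25} to express parity. Here a piece may depend on several choices at once, and a violation may need more than two values.

Let $I$ be a finite nonempty set of \emph{blocks}, each with a finite nonempty set of \emph{values}. A \emph{choice} assigns a value to every block. A \emph{partial choice} assigns values to a nonempty set of blocks.

\begin{defin}[Conflict Systems]
A \emph{conflict system} of width $c$ and order $r$ consists of relations $S_\rho$, called \emph{pieces}, one for each partial choice $\rho$ on at most $c$ blocks, such that:
\begin{description}
\item[(C1)] for every choice $\sigma$, the relation $S(\sigma):=\bigcup_{\rho\subseteq\sigma}S_\rho$ is in $\D$;
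\item[(C2)] a union of pieces is not in $\D$ if, for some block $i$, it includes the pieces $S_{i\mapsto v}$ for $r$ different values $v$.
\end{description}
$\D$ has \emph{uniform conflicts} with label set $\Lambda$ if there are $c$ and $r$ such that every $I$, with values $1,\ldots,r$ for each block, has a conflict system of width $c$ and order $r$ of the following form. Each element is a label from $\Lambda$ paired with a tuple of at most $c$ blocks. Whether a tuple belongs to $S_\rho$ is determined, independently of $I$, by the labels, the values in $\rho$, and the equalities among the blocks involved.
\end{defin}

In the uniform case (C1) and (C2) force $r\geq2$. We will find three sources of conflicts. The first consists of elements that cannot be duplicated.

\begin{defin}[Critical Elements]
An element $a$ of $R\in\D$ is \emph{critical} if $R\cup R[a'/a]\notin\D$, where $R[a'/a]$ results from replacing $a$ everywhere by a new element $a'$.
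\end{defin}
If $R$ is free over $C$, then all its critical elements lie in $C$.

\begin{propo}\label{prop:critical}
Suppose that $R\in\D$ has at least $(2q+1)n$ critical elements. Then any $n$ blocks, with any sets of values, have a conflict system of width $k$ and order $2$. Its elements are elements of $R$ or pairs of a block and a value.
\end{propo}
\begin{proof}
Take $(2q+1)n$ critical elements. For each such $a$, fix a trigger that is not met in $R\cup R[a'/a]$, and draw an arc from $a$ to each of the other chosen elements in its body. Out-degrees are at most $q$, so this digraph can be properly coloured with $2q+1$ colours. Let $I$ consist of $n$ elements of one colour, and identify them with the blocks.

To obtain $S_\rho$, take the tuples of $R$ whose elements from $I$ all lie in $\dom(\rho)$, and replace each $a\in\dom(\rho)$ by $(a,\rho(a))$. Then $S(\sigma)$ is isomorphic to $R$, which proves (C1).

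Suppose that a union $S$ of pieces includes $S_{a\mapsto v}$ and $S_{a\mapsto v'}$, where $v\neq v'$. The body of the trigger fixed for $a$ avoids $I\setminus\{a\}$. So renaming $a$ to $(a,v)$ and $a'$ to $(a,v')$ turns it into a trigger of $S$. Now send $(a,v')$ to $a'$, send every other pair $(b,w)$ to $b$, and fix the remaining elements. This is a homomorphism $S\to R\cup R[a'/a]$ that takes the renamed trigger back to the original one. By (H1), the renamed trigger is not met in $S$. This proves (C2). \qed
\end{proof}

If there are few critical elements, almost all elements can be duplicated simultaneously. For $\nu:\Fld(R)\to\{1,2,\ldots,\omega\}$, the \emph{blow-up} $R^\nu$ is the union of the images of $R$ under all maps $a\mapsto(a,f(a))$ with $0\leq f(a)<\nu(a)$. If $\nu\leq\nu'$ pointwise, then $R^\nu$ is a retract of $R^{\nu'}$.

\begin{lem}\label{lem:core}
Suppose that no member of $\D$ has more than $s$ critical elements, and let $R\in\D$ be nonempty. Then there is a set $C\subseteq\Fld(R)$ with $|C|\leq s$ such that $R^\nu\in\D$ whenever $\nu$ equals $1$ on $C$. If $R$ is finite, the hypothesis is needed only for finite members.
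\end{lem}
\begin{proof}
By closure under directed unions and Zorn's Lemma, there is a maximal $\nu^*$ with $R^{\nu^*}\in\D$. Let $C=\{a:\nu^*(a)<\omega\}$. Any $\nu$ that equals $1$ on $C$ is below $\nu^*$, so $R^\nu\in\D$ by closure under retracts.

For $a\in C$, duplicating $(a,0)$ amounts to increasing $\nu^*(a)$ by one. By maximality, $(a,0)$ is critical in $R^{\nu^*}$. Hence $|C|\leq s$.

If $R$ is finite, replace $\omega$ by a natural number $n$ in $\nu^*$. The resulting blow-up is a finite member of $\D$. For each $a\in C$, the element $(a,0)$ is critical in it for all large $n$, since otherwise closure under directed unions would contradict the maximality of $\nu^*$. Again $|C|\leq s$. \qed
\end{proof}

For the next two propositions, fix $R$ and $C$ as in the conclusion of this lemma. For a graph $G$, define the relation $R\otimes G$ as follows. Take a tuple of $R$, keep its elements from $C$, and replace each other element $a$ by a pair $(a,g_a)$, where the $g_a$ are pairwise adjacent vertices of $G$. Since $G$ has loops, they need not be distinct. $R\otimes G$ consists of all the tuples obtained in this way. Three facts are immediate.
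\begin{itemize}
\item A graph homomorphism $e:G\to G'$ induces a homomorphism $R\otimes G\to R\otimes G'$, which fixes $C$ and sends $(a,g)$ to $(a,e(g))$.
\item If $G$ is nonempty and complete, then $R\otimes G$ is a blow-up with $\nu=1$ on $C$, so it is in $\D$.
\item If $G$ is nonempty, every trigger of $R\otimes G$ is a trigger of $R\otimes H$ for some nonempty induced subgraph $H$ with at most $q$ vertices.
\end{itemize}

The second source of conflicts is the need for connections between copies of $R$. We measure it with a reflexive version of the usual cones over graphs \cite{tardif01}. For $d\geq1$, the graph $\Con_d(H)$ has vertices $(h,l)$, for $h\in H$ and \emph{levels} $0\leq l<d$, together with an apex $\ast$. Vertices $(h,l)$ and $(h',l')$ are adjacent if $h,h'$ are adjacent and $|l-l'|\leq1$. The apex is adjacent to itself and to all vertices of level $d-1$. We identify $H$ with level $0$. Finally, $\Con_0(H)$ is the complete graph on the vertices of $H$.

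\begin{propo}\label{prop:graph}
If $R\otimes G\notin\D$ for some nonempty graph $G$, then $\D$ has uniform conflicts. The label set is finite if $R$ is finite.
\end{propo}
\begin{proof}
Consider the statements
\begin{description}
\item[(P$_d$)] for every nonempty graph $H$ with at most $q$ vertices, every trigger of $R\otimes H$ is met in $R\otimes\Con_d(H)$.
\end{description}
(P$_0$) holds because $\Con_0(H)$ is complete. We claim that (P$_{q+2}$) fails.

Suppose that it holds. Any trigger of $R\otimes G$ is a trigger of $R\otimes H$ for an induced subgraph $H$ as above, and so is met in $R\otimes\Con_{q+2}(H)$. By (H2), one of the levels $l\in\{1,\ldots,q+1\}$ is not needed to meet it. Delete that level. The remaining graph has a homomorphism to $H$: send $(h,j)$ to $h$ for $j<l$, and send everything else to a single vertex. This map fixes level $0$, so by (H1) the trigger is met in $R\otimes H\subseteq R\otimes G$. Hence $R\otimes G\in\D$, contrary to the hypothesis.

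We can therefore fix $d\geq0$ such that (P$_d$) holds and (P$_{d+1}$) fails. Fix also a graph $H$ and a trigger $\tau$ of $R\otimes H$ that is not met in $R\otimes\Con_{d+1}(H)$.

\smallskip\noindent\emph{The pieces.}
The values of each block are the nonempty cliques of $H$, and $r$ is their number. For a partial or total choice $\rho$, define a graph $U_\rho$ as follows.

If $d=0$, then $U_\rho$ is the complete graph on the vertices $(i,h,0)$ with $i\in\dom(\rho)$ and $h\in\rho(i)$. If $d\geq1$, it has two kinds of vertices:
\begin{itemize}
\item \emph{tail vertices} $(i,h,l)$, with $i\in\dom(\rho)$, $h\in\rho(i)$ and $0\leq l<d$;
\item \emph{hubs}, which are sequences of at most $q$ pairs $(i,\rho(i))$ with $i\in\dom(\rho)$.
\end{itemize}
Its edges are these. Any two hubs are adjacent. Tail vertices $(i,h,l)$ and $(i,h',l')$ of the same block are adjacent if $|l-l'|\leq1$. A tail vertex $(i,h,d-1)$ is adjacent to every hub that mentions $i$.

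Let $c=kq$ and $S_\rho=R\otimes U_\rho$. These pieces have the uniform shape required by the definition, with finitely many labels if $R$ is finite. If $\rho\subseteq\sigma$, then $U_\rho$ is the subgraph of $U_\sigma$ induced by the vertices that mention only blocks in $\dom(\rho)$. A tuple involves at most $k$ vertices, and each vertex mentions at most $q$ blocks. Hence $S(\sigma)=R\otimes U_\sigma$.

\smallskip\noindent\emph{Proof of (C1).}
If $d=0$, then $U_\sigma$ is complete and we are done. Let $d\geq1$. A trigger of $R\otimes U_\sigma$ is a trigger of $R\otimes H'$ for a nonempty induced subgraph $H'$ with at most $q$ vertices. By (P$_d$), it is met in $R\otimes\Con_d(H')$. Define $e:\Con_d(H')\to U_\sigma$ by
\[
e((i,h,l),j)=(i,h,\max(l,j)),\qquad e(x,j)=x\ \text{ for hubs }x,
\]
and let $e(\ast)$ be a hub that mentions the blocks of all tail vertices of $H'$.

This map is a homomorphism. Edges between tail vertices are preserved because $|\max(l,j)-\max(l',j')|\leq1$ whenever $|l-l'|\leq1$ and $|j-j'|\leq1$. A tail vertex adjacent to a hub has $l=d-1$, so it never moves. Finally, level $d-1$ is mapped to hubs and to vertices $(i,h,d-1)$ with $i$ mentioned in $e(\ast)$, all of which are adjacent to $e(\ast)$. Since $e$ is the identity on $H'$, the trigger is met in $R\otimes U_\sigma$ by (H1).

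\smallskip\noindent\emph{Proof of (C2).}
Let $U$ be the union of the graphs $U_\sigma$ over all choices $\sigma$. Let $S$ be a union of pieces that includes $S_{i\mapsto K}$ for every value $K$. Then $S\subseteq R\otimes U$. Every tuple of $R\otimes H$ lies in $R\otimes K$ for some nonempty clique $K$. So renaming each vertex $h$ to $(i,h,0)$ turns $\tau$ into a trigger $\tau'$ of $S$.

Choose a vertex $h_K$ in each clique $K$, and define $e_i:U\to\Con_{d+1}(H)$ as follows. Send $(i,h,l)$ to $(h,l)$, send each hub containing $(i,K)$ to $(h_K,d)$, and send all other vertices to $\ast$. To see that $e_i$ is a homomorphism, consider an edge of some $U_\sigma$, and put $K=\sigma(i)$. Edges between two vertices $(i,h,l)$ and $(i,h',l')$ are preserved because $K$ is a clique. For the other edges there are two cases.
\begin{itemize}
\item If $d=0$, at least one endpoint goes to $\ast$, which is adjacent to all of $\Con_1(H)$.
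\item If $d\geq1$, an edge from $(i,h,d-1)$ to a hub goes to the edge between $(h,d-1)$ and $(h_K,d)$. Every remaining edge has both endpoints mapped into the clique $\{(h_K,d),\ast\}$.
\end{itemize}
The induced homomorphism $S\to R\otimes\Con_{d+1}(H)$ takes $\tau'$ to $\tau$. By (H1), $\tau'$ is not met in $S$. \qed
\end{proof}

The third source of conflicts is the overlap of copies. The retraction used here is essentially the one used for disjoint copies in \cite{galliani25}.

\begin{propo}\label{prop:merge}
Suppose that $R\otimes G\in\D$ for every nonempty graph $G$, but $R$ is not free over $C$. Then $\D$ has uniform conflicts. The label set is finite if $R$ is finite.
\end{propo}
\begin{proof}
Let $R_1,\ldots,R_r$ be $C$-copies of $R$ whose union $V$ is not in $\D$. Let $c=1$, and obtain $S_{i\mapsto v}$ from $R_v$ by replacing each element $a\notin C$ with $(a,i)$.

The relation $S(\sigma)$ is a union of $C$-copies of $R$ that are disjoint outside $C$. It is therefore isomorphic to $R\otimes G$, where $G$ is the graph on $I$ whose only edges are loops. This proves (C1).

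Suppose that a union of pieces includes all the pieces of block $i$. The map that fixes $C$ and sends each $(a,j)$ to $(a,i)$ retracts it onto $\bigcup_vS_{i\mapsto v}$, which is isomorphic to $V$. So the union is not in $\D$. This proves (C2). \qed
\end{proof}

\begin{coro}\label{cor:cases}
If $\D$ is not tame, then at least one of the following holds:
\begin{description}
\item[(A)] there is no finite bound on the number of critical elements of its members;
\item[(B)] $\D$ has uniform conflicts.
\end{description}
If $\D$ is not finitely tame, then (A) holds for its finite members or (B) holds with a finite label set.
\end{coro}
\begin{proof}
Suppose that $s$ bounds the number of critical elements of the members, or of the finite members. Take a nonempty member $R$, finite in the second case, that is not free over any set of at most $s$ elements. Obtain $C$ from Lemma~\ref{lem:core}. Then Proposition~\ref{prop:graph} or Proposition~\ref{prop:merge} applies. \qed
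\end{proof}

\subsection*{The Characterization}
It remains to turn conflict systems into lower bounds. For $t\geq0$, let $\chi_t$ be the $\FO(\D)$ sentence
\begin{align*}
\forall u_0\Big(P_0u_0\hookrightarrow\exists w_0\Big(E_0u_0w_0\wedge\cdots\ \forall u_t\big(P_tu_t\hookrightarrow\exists w_t\big(&E_tu_tw_t\wedge{}\\
&\forall\tuple x(Qw_0\ldots w_t\tuple x\hookrightarrow\D\tuple x)\big)\big)\cdots\Big)\Big).
\end{align*}
Think of round $j$ as a \emph{challenge} $u_j\in P_j$ followed by a \emph{response} $w_j$ with $E_ju_jw_j$. A \emph{strategy} gives a nonempty set of responses to each challenge, depending on the earlier moves. Write $Q(w_0,\ldots,w_t)$ for $\{\tuple x:Qw_0\ldots w_t\tuple x\}$. By the rules of Team Semantics, $\chi_t$ is true exactly when there is a strategy for which the union of the relations $Q(w_0,\ldots,w_t)$, over all its plays, is in $\D$.

A system of order $r$ cannot rule out fewer than $r$ values in a block. We overcome this by repeating the instance over several rounds. The need to exclude short lists of values also arises in promise constraint satisfaction \cite{barto22}, but a direct argument suffices here.

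\begin{propo}\label{prop:lower}
\begin{enumerate}
\item If (A) or (B) holds, then some $\chi_t$ is not equivalent to any $\GFP$ sentence.
\item If (A) holds for the finite members, or (B) holds with a finite label set, then some $\chi_t$ is not equivalent on finite models to any sentence of $C^\omega_{\infty\omega}$.
\item If (A) holds for the finite members and $\chi_1$ can be evaluated in PTIME, then $\mathrm{FPT}=\mathrm{W[1]}$.
\item If (B) holds with a finite label set, then the model checking problem of some $\chi_t$ is NP-complete.
\end{enumerate}
\end{propo}
\begin{proof}
Given an instance $\Pi$, we choose a conflict system of width $c$ and build a model $\M_\Pi$ such that $\M_\Pi\models\chi_t$ if and only if $\Pi$ has a solution. Its domain consists of the challenges, the responses and the elements of the pieces.

In round $0$, a challenge is a $c$-tuple of blocks. A response is a $c$-tuple of pairs that lists a partial choice $\rho$ on exactly these blocks. In every later round, a challenge is a constraint of $\Pi$ and a response is one of its options. The relation $Q(w_0,\ldots,w_t)$ is the union of the piece $S_\rho$ named by $w_0$ and of some further pieces, which we now specify.

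\smallskip\noindent\emph{Case (A).}
Let $t=1$. The blocks are the variables of $\Pi$ and their values are their literals. Use the system of Proposition~\ref{prop:critical}. The further pieces are the $S_{i\mapsto\ell}$ such that $\ell$ is a literal of $i$ contained in $w_1$.

If $\sigma$ is a solution, respond according to $\sigma$. The union obtained is $S(\sigma)$, which is in $\D$ by (C1). If there is no solution, then by ($\ast$) every strategy uses two literals of some variable, and (C2) shows that it fails.

\smallskip\noindent\emph{Case (B).}
Let $\Pi$ be Boolean and let $t=r-1$. The blocks are all $t$-tuples $i=(\ell_1,\ldots,\ell_t)$ of literals. The further pieces are the $S_{i\mapsto j}$ such that
\[
\bar\ell_1\in w_1,\ \ldots,\ \bar\ell_{j-1}\in w_{j-1},\quad\text{and, if }j\leq t,\quad\ell_j\in w_j .
\]
Given a solution, let $\sigma(i)$ be the least $j$ such that $\ell_j$ is selected, or $r$ if there is none. Respond according to $\sigma$ in round $0$, and afterwards with options containing only selected literals. Round $0$ contributes all of $S(\sigma)$, and every further piece $S_{i\mapsto j}$ that occurs has $j=\sigma(i)$. So the union is $S(\sigma)\in\D$.

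Suppose now that there is no solution, and take any strategy. Fix one of its plays of round $0$. By ($\ast$), it has responses $w_1$ and $w_1'$ in round $1$ with $\ell_1\in w_1$ and $\bar\ell_1\in w_1'$ for some literal $\ell_1$. Continuing after $w_1'$, we find in the same way responses $w_2\ni\ell_2$ and $w_2'\ni\bar\ell_2$, and so on. Let $i=(\ell_1,\ldots,\ell_t)$. For $j\leq t$, any play that continues $w_1',\ldots,w_{j-1}',w_j$ contributes $S_{i\mapsto j}$. The play $w_1',\ldots,w_t'$ contributes $S_{i\mapsto r}$. By (C2), the strategy fails.

\smallskip\noindent\emph{Complexity.}
In case (B) with finitely many labels, $\M_\Pi$ can be computed in polynomial time. Membership in NP follows from Lemma~\ref{lem:nf}, so item 4 holds.

In case (A) for finite members, suppose that $\Pi$ has $n$ variables. Exhaustive search finds a finite $R\in\D$ with $(2q+1)n$ critical elements, in time depending only on $n$. So $\M_\Pi$ can be computed in time $f(n)\cdot|\Pi|^{O(1)}$, for a computable $f$ and an exponent depending only on $\D$. This proves item 3.

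\smallskip\noindent\emph{Definability.}
In both cases there is a constant $e$, independent of $\Pi$, with the following properties. Every element of $\M_\Pi$ is a tag paired with a tuple of at most $e$ elements of $\Pi$. The tags record the kind of element, together with any labels, elements of $R$, values in $\{1,\ldots,r\}$, variables or constraints involved. Once the tags are given, the domain and the relations of $\M_\Pi$ are defined in $\Pi$ by formulas that use at most $e$ auxiliary variables. The tags and these formulas depend only on the variables and constraints of $\Pi$. In case (A) we use the same $R$ for all instances with the same number of variables.

Now replace each variable of a sentence by $e$ variables, and each existential quantifier by a disjunction over tags followed by quantifiers over $\Pi$. This translates an $L^n_{\infty\omega}$ sentence about $\M_\Pi$ into an $L^{e(n+1)}_{\infty\omega}$ sentence about $\Pi$. If there are finitely many tags, then $\M_\Pi$ is finite and the same holds with counting, since counting tuples reduces to iterated counting of elements.

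Apply this to the instances that Theorem~\ref{thm:CFI} gives for $e(n+1)$. For every $n$, we obtain models $\M_\Pi\models\chi_t$ and $\M_{\Pi'}\not\models\chi_t$ that agree on $L^n_{\infty\omega}$. Under the hypothesis of item 2, they are finite and agree on $C^n_{\infty\omega}$. Items 1 and 2 follow. \qed
\end{proof}

\begin{thm}\label{thm:main}
Let $\DD$ be a family of domain-independent DEDs. The following are equivalent:
\begin{enumerate}
\item Every $\D\in\DD$ is finitely tame;
\item On finite nonempty relations, every $\D\in\DD$ is equivalent to a finite disjunction of I-sentences;
\item On finite models, every $\D\in\DD$ is definable in $\FO(\subseteq,\const,\NE,\sqcup)$;
\item $\FO(\DD)\leq_\fin\FO(\subseteq)$;
\item $\FO(\DD)\leq_\fin C^\omega_{\infty\omega}$.
\end{enumerate}
These conditions imply that $\DD$ is tractable. If $\mathrm{FPT}\neq\mathrm{W[1]}$, they are equivalent to the tractability of $\DD$.
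\end{thm}
\begin{proof}
Proposition~\ref{prop:tameI} gives $1\to2$, and Proposition~\ref{prop:upper} gives $2\to3\to4$. By Theorem~\ref{thm:GH}, condition 4 implies both condition 5 and tractability.

Suppose that some $\D\in\DD$ is not finitely tame. By Corollary~\ref{cor:cases} and item 2 of Proposition~\ref{prop:lower}, condition 5 fails. By items 3 and 4, the tractability of $\DD$ would imply $\mathrm{FPT}=\mathrm{W[1]}$ or $\mathrm P=\mathrm{NP}$, and the latter implies the former. \qed
\end{proof}

\begin{thm}\label{thm:all}
Let $\DD$ be a family of domain-independent DEDs. Over arbitrary models, the following are equivalent:
\begin{enumerate}
\item Every $\D\in\DD$ is tame;
\item On nonempty relations, every $\D\in\DD$ is equivalent to a finite disjunction of I-sentences;
\item Every $\D\in\DD$ is definable in $\FO(\subseteq,\const,\NE,\sqcup)$;
\item $\FO(\subseteq,\DD)\leq\FO(\subseteq)$;
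\item $\FO(\DD)\leq\FO(\subseteq)$.
\end{enumerate}
\end{thm}
\begin{proof}
Propositions~\ref{prop:tameI} and~\ref{prop:upper} give $1\to2\to3\to4$, and $4\to5$ is trivial. If condition 1 fails, then condition 5 fails by Corollary~\ref{cor:cases}, item 1 of Proposition~\ref{prop:lower} and Theorem~\ref{thm:GH}. \qed
\end{proof}

\begin{coro}
Assume $\mathrm{FPT}\neq\mathrm{W[1]}$. A family of domain-independent DEDs is tractable if and only if each of its members is. Every such tractable family generates a logic that is contained, on finite models, in Least Fixed Point Logic.
\end{coro}

\section{The Limits of the Characterization}
\subsection*{An Intermediate DED}
Theorem~\ref{thm:main} has the same form as Grohe's classification of homomorphism problems \cite{grohe07}. As in that setting, W[1]-hardness cannot be replaced by NP-hardness under standard assumptions.

\begin{propo}\label{prop:quasi}
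There is a domain-independent DED $\D$, given by a single rule, that is not finitely tame although every sentence of $\FO(\D)$ can be evaluated in time $n^{O(\log n)}$ on models of size $n$.
\end{propo}
\begin{proof}
Let $R$ have seven columns. Write $S$, $E$ and $F$ for its projections onto columns 1--3, 4--5 and 6--7. Let $\Clash$ be $\exists za(Eza\wedge Fza)$, and let $\theta(z,a,z',b)$ be
\begin{align*}
\exists z''\,Sz'bz''\ &\wedge\ \big((Eza\wedge Fz'a)\vee(Fza\wedge Ez'a)\big)\\
&\wedge\ \big(a=b\vee(Ezb\wedge Ez'b)\vee(Fzb\wedge Fz'b)\big).
\end{align*}
Let $\D$ be the universal closure of
\[
Szaz'\wedge Subu'\to\Clash\vee\theta(z,a,z',b).
\]
Writing out the projections and distributing turns this into a single rule. It is domain-independent because every variable occurs in an $R$-atom.

For a finite nonempty set $A$, let $z$ range over the subsets of $A$. Put $S=\{(z,a,z\triangle\{a\}):a\in A\}$, let $Eza$ mean $a\in z$, and let $Fza$ mean $a\notin z$. The relation $R=S\times E\times F$ is in $\D$. Duplicating $a\in A$ creates no clash, and it falsifies the last conjunct of $\theta(z,a,z\triangle\{a\},a')$. So all elements of $A$ are critical, and $\D$ is not finitely tame.

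Now let $R\in\D$ be a nonempty relation with at most $n$ elements and no clash. Let $A$ be its second column, and put $L(z)=\{b\in A:Ezb\}$. By the last two conjuncts of $\theta$, $Szaz'$ implies $L(z')=L(z)\triangle\{a\}$. By the first conjunct, every subset of $A$ is then of the form $L(z)$. Hence $|A|\leq\log_2n$.

Consequently, a relation over a domain of size $n$ is in $\D$ exactly when it has a clash or there is a set $A$, with $|A|\leq\log_2 n$, such that
\[
\forall zaz'\big(Szaz'\to a\in A\wedge\forall b\in A\ \theta(z,a,z',b)\big).
\]
To evaluate a sentence, apply Lemma~\ref{lem:nf} and try all $n^{O(\log n)}$ ways of choosing one of these alternatives for each atom. $\Clash$ is monotone, and the displayed condition has a conclusion that is positive in $R$. So each attempt is decided by one greatest fixed point, as in Proposition~\ref{prop:upper}. \qed
\end{proof}

This dependency is intractable unless $\mathrm{FPT}=\mathrm{W[1]}$. No sentence of its logic is NP-hard unless every problem in NP can be solved in time $n^{O(\log n)}$.

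\subsection*{Undecidability}
\begin{propo}
Tameness and finite tameness are undecidable properties of domain-independent DEDs.
\end{propo}
\begin{proof}
Take a finite semigroup presentation with generators $g_1,\ldots,g_n$ and relations of the form $g_ig_j=g_l$. It is undecidable whether these relations imply $g_1=g_2$ in all semigroups, by the Markov--Post theorem. The same is true for finite semigroups \cite{gurevich66}.

Let $\D$ be the $(3+n)$-ary DED saying the following. The last $n$ columns are constant, with values $g_1,\ldots,g_n$. The first three columns form the graph of an associative operation on $\Fld(R)$ that satisfies the given relations. If $g_1=g_2$, then all elements of $\Fld(R)$ are equal.

If the implication holds in all (finite) semigroups, then every nonempty (finite) member of $\D$ has one element, so $\D$ is (finitely) tame. Otherwise, the finite direct powers of a (finite) counterexample give (finite) members with arbitrarily many elements. Each element $a$ is critical, because the product of $a$ and its duplicate is undefined. \qed
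\end{proof}

\subsection*{DEDs with Inequalities}
Feder and Vardi showed that adding inequalities to monotone monadic SNP gives it the full computational variety of NP \cite{feder98}. Something similar happens here. A nondeterministic machine is \emph{unambiguous} if it has at most one accepting computation on each input. Its \emph{search problem} is to output that computation, or to report that there is none.

\begin{thm}\label{thm:barrier}
For every unambiguous polynomial time machine $N$ there is a domain-independent DED$^{\neq}$ $\D_N$ with the following properties.
\begin{enumerate}
\item The union of two finite members of $\D_N$ is a member of $\D_N$.
\item Every sentence of $\FO(\D_N)$ can be evaluated in polynomial time with an oracle for the search problem of $N$.
\item That search problem can be solved in polynomial time with an oracle for the model checking problem of one sentence of $\FO(\D_N)$.
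\end{enumerate}
\end{thm}
\begin{proof}
Represent a binary word by a linear order $<$ with predicates $\mathit{Suc}$, $\mathit{Min}$, $\mathit{Max}$, and a predicate $B$ for the letter $1$. We may disregard words of length less than two. The tableau construction in the proof of Fagin's theorem \cite{libkin04} gives a universal first order sentence $\Phi$ with additional relation symbols. The expansions of a word that satisfy $\Phi$ correspond bijectively to the accepting computations of $N$ on it, and the correspondence is computable in polynomial time in both directions. Compare \cite{kolaitis90}. We arrange that $\Phi$ fails on one-element structures.

Add a symbol $\bar P$ for each symbol $P$ used so far, and add a unary symbol $U$. Enumerate all the symbols as $P_1,\ldots,P_p$. We encode them in one relation $R$ with columns $y_0,\ldots,y_p,\tuple x$, where $\tuple x$ has the largest arity needed. A tuple \emph{contributes} the fact $P_j\tuple x'$ if $y_0=y_j$, where $\tuple x'$ is the prefix of $\tuple x$ of the appropriate length. Let $R^\flat$ be the set of facts contributed by the tuples of $R$. Each $P_j$ is thus a conjunctive query over $R$, and for any fact there is a tuple that contributes only that fact.

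Call $R^\flat$ \emph{valid} if it satisfies the following conditions.
\begin{itemize}
\item All facts concern elements of $U$, and $\bar P$ is the complement of $P$ on $U$.
\item $\mathit{Min}$ and $\mathit{Max}$ are nonempty, and every element of $U$ is in $\mathit{Max}$ or has a $\mathit{Suc}$-successor.
\item On $U$, the relation $<$ is a strict linear order, $\mathit{Suc}$ relates only consecutive elements in increasing order, nothing is below $\mathit{Min}$ or above $\mathit{Max}$, and $\Phi$ holds.
\end{itemize}
The last item is universal. Putting it in clausal form and replacing $\lnot P$ by $\bar P$, we see that validity is a DED$^{\neq}$. A finite valid set of facts describes exactly a word together with its accepting computation.

Let $\Clash$ say that there are two distinct elements in $\mathit{Min}$, or two in $\mathit{Max}$, or an element with two distinct $\mathit{Suc}$-successors, or an element in both $B$ and $\bar B$. Let $\D_N$ say that $\Clash$ holds or $R^\flat$ is valid. Adding $\Clash$ to the conclusion of each rule shows that $\D_N$ is a DED$^{\neq}$. It is domain-independent because it depends only on $R^\flat$.

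The key observation is the following. Let $G$ be a finite relation without a clash. Then \emph{all subrelations of $G$ that belong to $\D_N$ contribute the same set of facts}. Indeed, such a subrelation has no clash, so it is valid. Its word is found by following $\mathit{Suc}$ in $G^\flat$ from the unique element of $\mathit{Min}$ to the unique element of $\mathit{Max}$. Its other facts are then determined, because $N$ is unambiguous. With one oracle call, we can therefore compute from $G$ the only possible set $\B(G)$ of such facts, or find that there is none.

For item 1, let $G$ be the union of two finite members. If $G$ has a clash, it is a member. Otherwise both members contribute $\B(G)$, and so does $G$.

For item 2, apply Lemma~\ref{lem:nf}, and call a tuple $(R_1,\ldots,R_m)$ as in that lemma a \emph{witness}. We maintain bounds $Z_j$, initially the full relations, such that every witness has $R_j\subseteq Z_j$. Repeat the following steps.
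\begin{itemize}
\item Compute the greatest admissible tuple $(G_1,\ldots,G_m)$ below the bounds. It contains every witness.
\item Reject if it falsifies $\alpha$. Otherwise accept if all the $G_j$ are in $\D_N$.
\item Otherwise choose $j$ with $G_j\notin\D_N$. This $G_j$ has no clash. Reject if $j$ has been chosen before or if $\B(G_j)$ does not exist. Otherwise let $Z_j$ consist of the tuples of $G_j$ that contribute only facts in $\B(G_j)$.
\end{itemize}
Write $\B$ for the set computed in the last step. Every witness has $R_j^\flat=\B$, so the new bound is correct. If a witness exists, then in all later iterations $\B=R_j^\flat\subseteq G_j^\flat\subseteq\B$. So $G_j$ remains in $\D_N$, and $j$ is never chosen again. The algorithm is therefore correct, and it stops after at most $m+1$ iterations.

For item 3, use the sentence $\chi_0$ for $\D_N$. Suppose we are given a word and truth values for some of the additional facts. Introduce a challenge for each fact that describes the word, including its $U$-facts and complement facts, with that fact as its only response. Introduce also a challenge for each additional fact $P\tuple a$, whose responses are those of $P\tuple a$ and $\bar P\tuple a$ that agree with the given truth values. Let $Q$ associate with each response a tuple that contributes only that fact.

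No strategy produces a clash. Hence $\chi_0$ is true exactly when the given truth values extend to an expansion satisfying $\Phi$. Fixing the truth values one at a time solves the search problem. \qed
\end{proof}

\begin{coro}
There is a domain-independent DED$^{\neq}$ that is tractable if and only if integers can be factored in polynomial time.
\end{coro}
\begin{proof}
Let $N$ guess the sorted list of the prime factors of its input, in a fixed format, and verify it using the primality test of \cite{aks04}. \qed
\end{proof}

This dependency is finitely tame with $s=0$. So, unless factoring is easy, the tractability half of Theorem~\ref{thm:main} fails for DED$^{\neq}$. Under the same proviso, the theorem of Galliani and Hella on union closed first order dependencies has no analogue for finite models.

\section{Conclusions and Further Work}
We have characterized the families of domain-independent DEDs that are safe for Inclusion Logic, over finite models and over arbitrary models. Assuming $\mathrm{FPT}\neq\mathrm{W[1]}$, we have also characterized those that are tractable. This assumption is used only to show that the remaining families are intractable. Some assumption is unavoidable there, since every DED is tractable if $\mathrm P=\mathrm{NP}$. For descriptive complexity, the consequence is that a tractable family of these dependencies cannot go beyond Least Fixed Point Logic.

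Theorem~\ref{thm:barrier} explains why the finite classification stops at DEDs. It does not exclude an extension of Theorem~\ref{thm:all} to DED$^{\neq}$ over arbitrary models, and we leave this open. We have also not determined which families reach all of Existential Second Order Logic, which is the other question on expressive power raised in \cite{galliani25}. Proposition~\ref{prop:quasi} indicates that an answer for DEDs will have to take into account how many conflicts fit into a model of a given size.

\end{document}
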